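\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tp}{tp}
\newcommand{\U}{\mathbb U}

\title[A short disproof of Petrykowski's conjecture]
  {A Short Disproof of Petrykowski's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chernikov's theorem that a group definable in a
simple theory can have a bounded orbit of global types without being
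definably amenable. We color a free group by letting each vertex of a forest
claim two of its edges. Such colorings are very easy to extend, and
simplicity of the generic expansion follows by counting types, with no use of
forking.
\end{abstract}

\maketitle

\section{Introduction}

A definable group $G$ is \emph{definably amenable} if it carries a
left-invariant Keisler measure. Petrykowski conjectured that this is the case
whenever left translation on $S_G(\U)$ has a bounded orbit
\cite[Conjecture~0.1]{Newelski}. Here $\U$ is a monster model, saturated in a
large strong limit cardinal, and ``small'' and ``bounded'' mean of size less
than that cardinal. The conjecture is true in o-minimal expansions of real
closed fields, by Conversano and Pillay \cite{ConversanoPillay}, and in all
NIP theories, by Chernikov and Simon \cite{CS}. Chernikov recently refuted it
by the following result, which we reprove.

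\begin{theorem}[{\cite[Theorem~1.1]{Chernikov}}]\label{thm:main}
Some complete simple theory $T$ has a definable group $G$ that carries no
left-invariant Keisler measure, although $|G\cdot p|\leq 2^{\aleph_0}$ for
some $p\in S_G(\U)$.
\end{theorem}

The idea of destroying definable amenability by a generic paradoxical coloring
is due to Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and
Ramsey \cite{CHK}. Chernikov applies their coloring to a free group, and
obtains the bounded orbit from its finite quotients. We keep this plan, and we
rely on the same published theorems about free groups
(Fact~\ref{fact:free}). No lemma of \cite{Chernikov} or \cite{CHK} is assumed.
Three changes shorten the proof.

First, we use a different coloring. Each vertex of a $6$-regular forest claims
at most two incident edges, and every edge must be claimed. This is a variant
of the orientations of bounded out-degree that Evans, Hubi\v cka and
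Ne\v set\v ril use to obstruct amenability of automorphism groups
\cite[Section~3]{EHN}. The earlier proofs decide whether a finite coloring
extends by inspecting a ball of exponential radius \cite[Lemma~3.5]{CHK}. We
never decide this question. It is enough to have a first-order sufficient
condition that can be met by enlarging the finite set, and we then obtain
axioms like those of Chatzidakis and Pillay for a generic predicate \cite{CP}.

Second, we rule out the tree property directly, by counting types in the stable
reduct and applying the $\Delta$-system lemma. The argument is in the spirit
of the chain condition and type counting of Shelah \cite{Shelah} and Casanovas
\cite{Casanovas}. It replaces the analysis of algebraically closed sets, the
independence theorem and the Kim--Pillay criterion in \cite{Chernikov}.

The third change is a smaller one. The ultrapower, the subgroup of bounded
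index and the automorphisms that produce the orbit are those of
\cite[Proposition~4.1]{Chernikov}. We get the invariant coloring by pulling
back a coloring of the profinite completion, so we need not form a quotient by
these automorphisms and prove that the action on it is free.

Section~\ref{sec:colorings} contains the combinatorics. In
Section~\ref{sec:generic} we construct the generic expansion and prove that it
is simple, and in Section~\ref{sec:free} we find the bounded orbit.
Section~\ref{sec:final}, which is not needed for Theorem~\ref{thm:main}, shows
that no theory of finite SU-rank could have been used instead.

\section{Admissible colorings and closed sets}\label{sec:colorings}

Let $F$ be the free group on $a_1,a_2,a_3$, and put
$S=\{a_1^{\pm1},a_2^{\pm1},a_3^{\pm1}\}$. Given a set $X$ on which $F$ acts
freely, join $x$ to $sx$ for all $x\in X$ and $s\in S$. The resulting graph is
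a forest whose components are the $F$-orbits.

\begin{definition}
A \emph{color} is a subset of $S$ with at most two elements. A vertex $x$ of
color $e$ \emph{claims} the edges $\{x,sx\}$ with $s\in e$. A coloring $c$ of
$A\subseteq X$ is \emph{admissible} if every edge inside $A$ is claimed by at
least one of its ends, that is,
\begin{equation}\label{eq:admissible}
 s\in c(x)\quad\text{or}\quad s^{-1}\in c(sx)
 \qquad\text{whenever } s\in S \text{ and } x,sx\in A.
\end{equation}
The set $A$ is \emph{closed} if every vertex of $X\setminus A$ has at most one
neighbor in $A$.
\end{definition}

No edge leaves an $F$-invariant set. Hence invariant sets are closed, and a
union of pairwise compatible admissible colorings of invariant sets is
admissible.

\begin{lemma}\label{lem:closed}
Let $F$ act freely on $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every admissible coloring of a closed set $A$ extends to an admissible
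coloring of $X$. In particular, taking $A=\emptyset$, the set $X$ has an
admissible coloring.
\item Every finite subset of an invariant set $Y\subseteq X$ is contained in a
finite closed subset of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a root in each component of the forest induced on $X\setminus A$.
Let each $x\notin A$ claim the edge to its parent, if it is not a root, and the
edge joining it to $A$, if there is one. No vertex claims more than two edges,
and every edge not inside $A$ is claimed.

(ii) Add the path between any two of the given points that lie in the same
orbit. The resulting finite subset of $Y$ meets each orbit in a connected or
empty set. An outside vertex with two neighbors in it would lie on a cycle.
\end{proof}

\section{A generic paradoxical coloring of a stable nfcp group}
\label{sec:generic}

In this section $T_0$ is a complete theory of groups, in a countable language
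$L_0$ with constants $a_1,a_2,a_3$ that freely generate a copy of $F$. Thus $F$
acts freely on every model by left multiplication, submodels are invariant
sets, and elementary embeddings commute with the action. We assume that $T_0$
is stable and does not have the finite cover property (nfcp), and we use these
hypotheses in the following standard forms.
\begin{itemize}
\item \emph{Stability.} If $\lambda^{\aleph_0}=\lambda$, there are at most
$\lambda$ types of finite tuples over a model of size $\lambda$.
\item \emph{Nfcp.} For every formula $\chi(\bar x;\bar y)$ there is $k<\omega$
such that every inconsistent set of instances of $\chi$ has an inconsistent
subset of size at most $k$.
\end{itemize}

\begin{definition}
A \emph{colored model} is a model of $T_0$ with an admissible coloring $c$. We
regard it as a structure in $L=L_0\cup\{C_s:s\in S\}$, where
$C_s=\{x:s\in c(x)\}$. By an \emph{embedding} of colored models we always mean
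an $L_0$-elementary embedding that preserves colors. We write
$M\preccurlyeq_0N$ if the inclusion is an embedding, and reserve
$\preccurlyeq$ for $L$-elementary inclusions.
\end{definition}

The colored models form an elementary class, closed under unions of
$\preccurlyeq_0$-chains.

\begin{lemma}\label{lem:measure}
A colored model carries no left-invariant Keisler measure.
\end{lemma}

\begin{proof}
Suppose $\mu$ is one. By \eqref{eq:admissible}, the sets $C_s$ and
$s^{-1}C_{s^{-1}}$ cover the group, so $\mu(C_s)+\mu(C_{s^{-1}})\geq1$. Summing
over $s=a_1,a_2,a_3$ gives $\sum_{s\in S}\mu(C_s)\geq3$. But no point lies in
more than two of the sets $C_s$, so this sum is at most $2$.
\end{proof}

The three parts of the next theorem are proved in the three subsections below.

\begin{theorem}\label{thm:generic}
There is an $L$-theory $T^*$ of colored models with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
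\item Every colored model embeds in a model of $T^*$.
\item If $V,W\models T^*$ and $M\preccurlyeq_0V$, then every embedding
$M\to W$ is a partial $L$-elementary map from $V$ to $W$. In particular,
embeddings between models of $T^*$ are $L$-elementary.
\item Every completion of $T^*$ is simple.
\end{enumerate}
\end{theorem}

\subsection{The axioms}

For a tuple of colors $\bar e=(e_1,\dots,e_n)$, let
$\gamma_{\bar e}(x_1,\dots,x_n)$ say that the $x_i$ are distinct, that they
form a closed set, and that $x_i\mapsto e_i$ is an admissible coloring of this
set. This is an $L_0$-formula, since the six maps $x\mapsto sx$ are definable.

Call an $L_0$-formula $\psi(\bar x;\bar b)$ over $M\models T_0$ \emph{large}
if, for every finite $Z\subseteq M$, it has a solution in $M$ with no
coordinate in $Z$. As in \cite[Lemma~3.6]{Chernikov}, nfcp makes this a
definable condition. Indeed, by nfcp for the formula
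\[
 \chi(\bar x;\bar y,z):=\psi(\bar x;\bar y)\wedge\bigwedge_i x_i\neq z,
\]
it suffices to test sets $Z$ of size at most $k$, where $k$ depends only on
$\psi(\bar x;\bar y)$. So largeness of $\psi(\bar x;\bar b)$ is expressed by an
$L_0$-formula in $\bar b$. We may therefore let $T^*$ be the theory of colored
models together with the following axioms, one for each $\psi$ and $\bar e$:
\begin{equation}\label{eq:axiom}
 \begin{gathered}
 \text{for all $\bar b$, if $\psi(\bar x;\bar b)\wedge\gamma_{\bar e}(\bar x)$
 is large,}\\
 \text{then $\psi(\bar x;\bar b)$ has a solution with colors $\bar e$.}
 \end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:generic}\textup{(i)}]
Suppose $\psi(\bar x;\bar b)\wedge\gamma_{\bar e}(\bar x)$ is large in a
colored model $M$. By compactness, it has a solution $\bar d$ with all
coordinates outside $M$ in some $L_0$-elementary extension $N$. No edge leaves
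$M$, and $\gamma_{\bar e}(\bar d)$ holds. Hence $M\cup\{d_1,\dots,d_n\}$ is
closed in $N$, and the coloring of $M$ together with $d_i\mapsto e_i$ is
admissible. Lemma~\ref{lem:closed}(i) extends this coloring to $N$, which then
satisfies this instance of \eqref{eq:axiom}.

Treat all instances over $M$ in turn, taking unions at limit stages, and repeat
the whole process $\omega$ times. Largeness does not change along a
$\preccurlyeq_0$-chain, so the union is a model of $T^*$.
\end{proof}

\subsection{Types}

\begin{proof}[Proof of Theorem~\ref{thm:generic}\textup{(ii)}]
We may assume that $V$ and $W$ are $\aleph_1$-saturated and that $M$ is
countable. We claim that an embedding $f:M\to W$ extends to any countable $N$
with $M\preccurlyeq_0N\preccurlyeq_0V$. By the claim and its symmetric version,
the $L$-isomorphisms between countable $L_0$-elementary submodels of $V$ and
$W$ form a back-and-forth system, so they are $L$-elementary, as required.

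By saturation, the claim reduces to the following statement. If $\bar d$ is a
finite tuple of distinct elements of $N\setminus M$, with colors $\bar e$, and
$\psi(\bar x;\bar b)\in\tp_{L_0}(\bar d/M)$, then $\psi(\bar x;f(\bar b))$ has
a solution in $W$ with colors $\bar e$.

Since $N\setminus M$ is invariant, Lemma~\ref{lem:closed}(ii) lets us lengthen
$\bar d$, adding dummy variables to $\psi$, so that it enumerates a closed set.
Then $\bar d$ satisfies $\psi(\bar x;\bar b)\wedge\gamma_{\bar e}(\bar x)$ and
avoids every finite $Z\subseteq M$. As $M\preccurlyeq_0N$, this formula is
large in $M$. Hence its image under $f$ is large in $W$, and \eqref{eq:axiom}
supplies the solution.
\end{proof}

\subsection{Simplicity}

Let $\U$ be a monster model of a completion of $T^*$, with coloring $c$, and
put $\theta=(2^{\aleph_1})^+$. We use this case of the $\Delta$-system lemma
\cite[Theorem~II.1.6]{Kunen}: given sets $(A_i)_{i<\theta}$ of size at most
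$\aleph_1$, there are $J\subseteq\theta$ of size $\theta$ and a set $R$ such
that $A_i\cap A_j=R$ for all distinct $i,j\in J$.

\begin{lemma}\label{lem:joint}
Let $N\preccurlyeq\U$ be small, and let $(d_i)_{i<\theta}$ be finite tuples
with the same $L_0$-type over $N$. For each $i$, let $B_i\subseteq N$ have size
at most $\aleph_1$. Then $\bigcup_{i\in J}\tp_L(d_i/B_i)$ is consistent for
some $J\subseteq\theta$ of size $\theta$.
\end{lemma}

\begin{proof}
Choose $D_i\preccurlyeq\U$ of size at most $\aleph_1$ containing $B_i$ and
$d_i$. By saturation, there is an $L_0$-elementary map $f_i:N\cup D_i\to\U$
that fixes $N$ pointwise and sends $d_i$ to $d_0$. Then $c_i=c\circ f_i^{-1}$
is an admissible coloring of the invariant set $A_i=f_i(D_i)$. It agrees with
$c$ on $A_i\cap N$, because $f_i$ is injective and fixes $N$.

Take $J$ and $R$ from the $\Delta$-system lemma. There are at most
$2^{\aleph_1}$ colorings of $R$, so we can shrink $J$, keeping its size, so
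that all $c_i$ with $i\in J$ agree on $R$. Now $c|_N$ and these $c_i$ are
pairwise compatible admissible colorings of invariant sets. By
Lemma~\ref{lem:closed}(i), their union extends to a new admissible coloring
$c'$ of $\U|_{L_0}$. By Theorem~\ref{thm:generic}(i), there is $W\models T^*$
with $(\U|_{L_0},c')\preccurlyeq_0W$.

The inclusion $N\to W$ and the maps $f_i:D_i\to W$, for $i\in J$, are
embeddings between models of $T^*$. They are therefore $L$-elementary, by
Theorem~\ref{thm:generic}(ii). Since $f_i$ fixes $B_i$, the tuple $d_0$
realizes $\tp_L(d_i/B_i)$ in $W\succcurlyeq N$ for every $i\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}\textup{(iii)}]
Suppose that an $L$-formula $\varphi(x;y)$ has the tree property. Let
$\lambda=\beth_{\omega_1}$. This is a strong limit cardinal of cofinality
$\omega_1$, so
\[
 \theta<\lambda=\lambda^{\aleph_0}<\lambda^{\aleph_1}.
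\]
By compactness, there are $k<\omega$ and parameters
$(b_\nu:\nu\in\lambda^{<\omega_1})$ such that
\begin{itemize}
\item $\{\varphi(x;b_{\nu^\frown\xi}):\xi<\lambda\}$ is $k$-inconsistent for
every node $\nu$;
\item $\pi_\eta=\{\varphi(x;b_{\eta|(\alpha+1)}):\alpha<\omega_1\}$ has a
realization $d_\eta$ for every branch $\eta\in\lambda^{\omega_1}$.
\end{itemize}
The tree has $\lambda$ nodes, so its parameters lie in some $N\preccurlyeq\U$
of size $\lambda$. It has more than $\lambda$ branches, so by stability
$d_\eta$ has the same $L_0$-type over $N$ for $\theta$ different branches
$\eta$. Each $\pi_\eta$ has at most $\aleph_1$ parameters. Hence, by
Lemma~\ref{lem:joint}, a single tuple $d$ realizes $\pi_\eta$ for $\theta$
different branches.

However, at each node $\nu$ fewer than $k$ values of $\xi$ satisfy
$\varphi(d;b_{\nu^\frown\xi})$. A branch $\eta$ with $d\models\pi_\eta$ is thus
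determined by $\omega_1$ successive choices, each among fewer than $k$ options.
There are at most $2^{\aleph_1}<\theta$ such branches, a contradiction.
\end{proof}

\section{The bounded orbit in the free group}\label{sec:free}

Put $F^+=F*\langle t\rangle$. We need three theorems about free groups, all in
the language of groups.

\begin{fact}\label{fact:free}
The theory of $F$ is stable \cite{SelaStability} and has nfcp \cite{Sklinos}.
The inclusion of $F$ in $F^+$ is elementary \cite{KM,SelaTarski}.
\end{fact}

All three statements remain true when $a_1,a_2,a_3$ are named. So
Section~\ref{sec:generic} applies to $T_0=\operatorname{Th}(F,a_1,a_2,a_3)$.
The theory $T^*$ is consistent, by Lemma~\ref{lem:closed}(i) and
Theorem~\ref{thm:generic}(i). Let $T$ be a completion of it, with monster model
$\U$.

\begin{proposition}\label{prop:orbit}
Some $p\in S_1(\U)$ is fixed under left translation by a subgroup $H\leq\U$ of
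index at most $2^{\aleph_0}$.
\end{proposition}

\begin{proof}
\emph{A map to the profinite completion.}
Since $\U|_{L_0}\equiv F$, Frayne's theorem lets us regard $\U|_{L_0}$ as an
elementary substructure of an ultrapower $F^I/\mathcal D$. By
Fact~\ref{fact:free} and \L o\'s's theorem, this ultrapower is
$L_0$-elementary in $Q=(F^+)^I/\mathcal D$. We identify $F^+$ with its diagonal
copy in $Q$.

Let $\widehat F$ be the profinite completion of $F$. It is a compact group, it
contains $F$ because $F$ is residually finite, and
$|\widehat F|\leq2^{\aleph_0}$ because $F$ has only countably many subgroups of
finite index. Let $r:F^+\to F$ be the retraction with $r(t)=1$, and define
\[
 \rho:Q\to\widehat F,\qquad \rho([y_i])=\lim_{\mathcal D}r(y_i).
\]
Explicitly, for each finite quotient map $q$ of $F$, the corresponding
coordinate of $\rho([y_i])$ is the value that $q(r(y_i))$ takes for almost all
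$i$. The map $\rho$ is a homomorphism and is the identity on $F$. The subgroup
$H=\U\cap\ker\rho$ has index at most $2^{\aleph_0}$ in $\U$.

\smallskip
\emph{The coloring.}
The group $F$ acts freely on $\widehat F$ by left multiplication, so
$\widehat F$ has an admissible coloring $\hat c$. Since $\rho(sy)=s\rho(y)$ for
$s\in S$, the coloring $\hat c\circ\rho$ of $Q$ also satisfies
\eqref{eq:admissible}. Keep the given colors on $\U$, and use $\hat c\circ\rho$
on $Q\setminus\U$. Both sets are $F$-invariant, so this makes $Q$ a colored
model with $\U\preccurlyeq_0Q$. By Theorem~\ref{thm:generic}, there is
$W\models T^*$ with $Q\preccurlyeq_0W$, and then $\U\preccurlyeq W$. Let
$p=\tp_L(t/\U)$, computed in $W$.

\smallskip
\emph{Invariance.}
Let $h=[h_i]\in H$, with $h_i\in F$. Let $\sigma_i$ be the automorphism of
$F^+$ that fixes $F$ pointwise and sends $t$ to $h_it$. Then
$\sigma([y_i])=[\sigma_i(y_i)]$ defines an $L_0$-automorphism of $Q$ that fixes
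$\U$ pointwise and sends $t$ to $ht$.

Let $q$ be a finite quotient map of $F$. As $\rho(h)=1$, we have $q(h_i)=1$ for
almost all $i$. For these $i$, the homomorphisms $q\circ r\circ\sigma_i$ and
$q\circ r$ agree on $F$ and at $t$, so they are equal. It follows that
$\rho\circ\sigma=\rho$. Thus $\sigma$ preserves colors on $Q\setminus\U$ as
well as on $\U$. By Theorem~\ref{thm:generic}(ii), it is a partial
$L$-elementary map from $W$ to $W$. Therefore
$h\cdot p=\tp_L(ht/\U)=\tp_L(t/\U)=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the theory $T$ above, and let $G$ be the group given by its universe. The
theory is simple by Theorem~\ref{thm:generic}(iii), and $G$ has no
left-invariant Keisler measure by Lemma~\ref{lem:measure}. The type in
Proposition~\ref{prop:orbit} satisfies $|G\cdot p|\leq[G:H]\leq2^{\aleph_0}$.
\end{proof}

\section{Final remarks}\label{sec:final}

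Fact~\ref{fact:free} is the only deep input above, and one might hope to avoid
it by starting from a group of finite rank. Chernikov rules out
$\mathrm{SL}_2$ by examining its normal subgroups of bounded index, and asks
whether there is a counterexample of finite SU-rank
\cite[Remark~5.1 and Problem~5.2]{Chernikov}. Examining the same subgroups in
general shows that there is none.

We use the following case of Wagner's version of the indecomposability theorem;
see \cite[Theorem~4.3.1]{Macpherson}. Let $G$ be interpretable in a supersimple
theory of finite SU-rank, and let $X\subseteq G$ be definable and invariant
under conjugation. Then $G$ has a definable normal subgroup
$K\leq\langle X\rangle$ such that $X$ meets only finitely many cosets of $K$.

\begin{proposition}
Petrykowski's conjecture holds in supersimple theories of finite SU-rank.
\end{proposition}

\begin{proof}
We first show, by induction on the rank of an interpretable group $G=G(\U)$,
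that $G/N$ is amenable as a discrete group for every normal subgroup $N$ of
bounded index, definable or not.

If $N$ contains an infinite conjugacy class $X$ of $G$, then the subgroup $K$
above is infinite and contained in $N$. The induction hypothesis applies to
$G/K$ and $N/K$.

Otherwise $N$ lies in the subgroup $E$ of elements with finite conjugacy class.
So $E$ has bounded index. It is a countable union of definable sets, and hence
has finite index by saturation. Every finitely generated subgroup of $E$ has
center of finite index. Therefore $E$, $G$ and $G/N$ are amenable.

Now let $p\in S_G(\U)$ have bounded orbit, and let $N$ be the kernel of the
action on that orbit. Its index is at most $2^{|G\cdot p|+\aleph_0}$, which is
bounded. If $m$ is a left-invariant finitely additive probability measure on
all subsets of $G/N$, then $\mu(Y)=m(\{gN:Y\in g\cdot p\})$ is a left-invariant
Keisler measure on $G$.
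\end{proof}

\end{document}
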